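\documentclass[10pt,letterpaper,twocolumn]{article}

\usepackage[margin=1in,columnsep=0.23in]{geometry}
\usepackage[round]{natbib}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\title{A Short Proof of Quantum Speedups for\\ Bayesian Network Structure Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Bayesian network structure learning (BNSL), one is given $F$ scored parent sets for $n$ nodes and seeks a highest-scoring directed acyclic graph. Harviainen, Rychkova, and Koivisto gave two quantum algorithms for the problem. One runs in time $O(1.817^n\sqrt F)$, and the other in time $O(1.982^n)$ on inclusion-closed inputs with $F=O(1.453^n)$. We derive both results from a single bound, $O(1.814^nF^{1/7})$, valid for all inputs. The algorithm is one quantum maximum search over a classical dynamic program, and it needs no quantum random access memory. Its analysis is a count of lattice paths that can be checked by hand. We also reprove their conditional lower bound for classical algorithms, by a short reduction directly from satisfiability.
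\end{abstract}

\section{Introduction}

A standard way to learn a Bayesian network from data is to score the possible parent sets of each variable, and then select one set per variable so that the total score is as large as possible and no directed cycle arises. The selection step is called \emph{Bayesian network structure learning} (BNSL). On $n$ nodes, dynamic programming solves it in $2^n$ steps, up to a polynomial factor \citep{Ott04,Silander06}.

\citet{HRK} showed that a quantum computer does better when the number $F$ of scored parent sets is not too large. They obtained the running times
\begin{enumerate}
\item[(a)] $O(1.817^n\sqrt F)$ in general, and
\item[(b)] $O(1.982^n)$ if $F=O(1.453^n)$ and the parent sets of each node are closed under inclusion,
\end{enumerate}
both with a quantum random access memory (QRAM). The two proofs are unrelated. Bound~(a) invokes the ordering algorithm of \citet{Ambainis19}, which is recursive, nests several quantum searches in each call, and has six parameters found by solving entropy equations numerically. Bound~(b) invokes the bucket orders of \citet{Koivisto10} and an algorithm of \citet{Parviainen13} that works on their downsets.

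A second route to (a) opened recently. \citet{ANW} and \citet{DK} replaced partial orders by general set systems, and \citet{ADKY} found essentially optimal ones. \citet{Dallant} added quantum search and reached the base $1.784$ for ordering problems, which is smaller than the base we obtain. His proof rests on a covering theorem, a translation from entropy bounds to set systems, and a numerically evaluated integral.

How much of this do (a) and (b) need? We will prove the bound $O(1.814^nF^{1/7})$, which implies both, using quantum search as the only external result. The algorithm makes a rough guess of which nodes come first in an optimal order, and runs dynamic programming on the node sets consistent with the guess. So many guesses succeed that no cover has to be constructed. To count them, we follow a polygon with three sloped sides, and the numerical work shrinks to a few inequalities such as $56^3<3^{11}$. To handle a large input, we leave about $\log_2F$ nodes out of the guess. This replaces both the second algorithm and the inner search over parent sets. The closure assumption and QRAM turn out to be unnecessary.

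Several ideas are borrowed. Searching over restricted dynamic programs is the scheme of \citet{HRK} and \citet{Dallant}. Our set system is a discrete form of the two-block construction of \citet{ADKY}; see also \citet{ANW}. The closest analysis is due to \citet{Miyamoto}, who treats the traveling salesman problem with the same kind of binomial threshold, using piecewise linear paths and the binomial estimate~\eqref{eq:binom} below. Sharing the scan of parent sets between table entries goes back to \citet{Parviainen13}. What we add is an exact count small enough to do by hand, and a single algorithm for all values of $F$.

\citet{HRK} also showed that classical algorithms cannot beat the base $2$ under the strong exponential time hypothesis (SETH), even if $F=2^{o(n)}$. Their proof relies on the hardness of Hitting Set \citep{Cygan16}. We will reduce from satisfiability directly. Together with the sparsification lemma, the same reduction applies to polynomial $F$, a case they left open.

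After the definitions in Section~\ref{se:pre}, we count the successful guesses in Section~\ref{se:cover} and complete the algorithm in Section~\ref{se:search}. Section~\ref{se:hard} proves the lower bound, and Section~\ref{se:end} notes what remains open.

\section{Preliminaries}\label{se:pre}

We fix the notation and state the one quantum tool we use. Throughout, $O^*$ hides factors polynomial in $n$, and the maximum of the empty set is $-\infty$.

\subsection{The BNSL Problem}

Let $N$ be a set of $n$ nodes. For each $i\in N$, the input lists a family $\mathcal C_i$ of \emph{potential parent sets} $J\subseteq N\setminus\{i\}$ with their \emph{local scores} $s_i(J)$. Unlisted sets score $-\infty$. The task is to find a directed acyclic graph (DAG) $A$ on $N$ that maximizes
\[
 s(A):=\sum_{i\in N}s_i(A_i)\,,
\]
where $A_i$ is the set of parents of $i$. Put $F:=\sum_i|\mathcal C_i|$; we may assume $1\le F\le n2^n$. We take the scores to be integers of $n^{O(1)}$ bits. Longer scores only add a factor polynomial in their length.

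\subsection{Linear Orders}

For a linear order $L$ on $N$, let $L_i$ be the set of nodes that precede $i$. The \emph{prefixes} of $L$ are the sets $L_i$ and $N$. Define
\begin{align*}
 f(S,i)&:=\max\{s_i(J): J\in\mathcal C_i,\ J\subseteq S\}\,,\\
 f(L)&:=\sum_{i\in N}f(L_i,i)\,.
\end{align*}
Then $f(L)$ is the best score of a DAG whose arcs all point forward in $L$. Every DAG has a topological order, so BNSL amounts to maximizing $f(L)$.

\subsection{Quantum Search}

The time of a quantum algorithm is the number of its classical steps and elementary quantum gates. It has \emph{bounded error} if it succeeds with probability at least $2/3$ on every input. A Boolean circuit can be made reversible, and thus run in superposition, with a constant-factor increase in size. This involves no QRAM.

\begin{theorem}[\citealp{Durr96,Boyer98}]\label{thm:search}
Let a given Boolean circuit of size $T$ compute $g:\{0,1\}^\ell\to\mathbb Z\cup\{-\infty\}$, where $\ell\le n$ and the values have $n^{O(1)}$ bits. Given a lower bound $W>0$ on the number of maximizers of $g$, a bounded-error quantum algorithm finds a maximizer in time $O^*\big(T\sqrt{2^\ell/W}\big)$.
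\end{theorem}

This form follows by binary search on the value. Any threshold is reached by no input or by at least $W$ inputs. In the latter case, the algorithm of \citet{Grover96}, as adapted by \citet{Boyer98}, finds such an input with constant probability in $O\big(\sqrt{2^\ell/W}\big)$ evaluations. Repeating each test makes the total error small.

\section{Covering an Order by Halves}\label{se:cover}

Let $k\ge1$ be an integer, put $m:=15k$, and fix a set $M\subseteq N$ of $2m$ nodes. On a first reading, take $M=N$. A \emph{half} is a set $H\subseteq M$ of size $m$, thought of as a guess of the nodes of $M$ that come early.

Given $H$, the \emph{position} of a set $S\subseteq N$ is the point $(x,y)\in\{0,\ldots,m\}^2$ with
\[
 x:=|H\setminus S|\,,\qquad y:=|(M\setminus H)\cap S|\,.
\]
We call a point, and every set in that position, \emph{light} if
\[
 \binom mx\binom my\le 2^m\,.
\]
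The left side is the number of subsets of $M$ in position $(x,y)$. Hence $M$ has at most $(m+1)^2\,2^m$ light subsets. Note also that $S$ is light exactly when $S\cap M$ is.

Say that $H$ \emph{covers} a linear order if all prefixes of the order are light. The true first half of $M$ does so, and so do exponentially many others.

\begin{figure}[t]
\centering
\small
\begin{tikzpicture}[scale=0.6]
 \fill[black!12] (0,0)--(5,0)--(2,1)--(1,2)--(0,5)--cycle;
 \draw[->] (0,0)--(7.6,0) node[right]{$x$};
 \draw[->] (0,0)--(0,6.6) node[above]{$y$};
 \draw[very thick] (7,0)--(5,0)--(2,1)--(1,2)--(0,5)--(0,6);
 \fill (5,0) circle (3.5pt) node[above right]{$(5k,0)$};
 \fill (2,1) circle (3.5pt) node[above right]{$(2k,k)$};
 \fill (1,2) circle (3.5pt) node[above right]{$(k,2k)$};
 \fill (0,5) circle (3.5pt) node[above right]{$(0,5k)$};
\end{tikzpicture}
\caption{The axes and the shaded region are light. We count the lattice paths from $(15k,0)$ to $(0,15k)$ that stay there and visit the four marked points.}
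\label{fig:path}
\end{figure}

\begin{proposition}\label{prop:count}
Every linear order on $N$ is covered by at least $W:=2^{2m}/(5k\cdot12^k)^6$ halves.
\end{proposition}

\begin{proof}
Follow the position of a prefix as it grows from $\emptyset$ to $N$. A node of $H$ moves it one step left, a node of $M\setminus H$ moves it one step up, and other nodes leave it in place. For a fixed order, this is a bijection between the halves and the paths of left and up steps from $(m,0)$ to $(0,m)$. We thus need many paths all of whose points are light.

Points on the axes are light, since $\binom mx\le2^m$. Our paths begin and end along the axes, and in between they take three legs (Figure~\ref{fig:path}):
\[
 (5k,0)\to(2k,k)\to(k,2k)\to(0,5k)\,.
\]
The endpoints of these legs lie, respectively, on the lines
\[
 x+3y=5k\,,\quad x+y=3k\,,\quad 3x+y=5k\,.
\]

We claim that every point on or below one of these lines is light. By the binomial theorem,
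\begin{equation}\label{eq:binom}
 \binom mx\le(1+1/r)^m\,r^x\qquad\text{for all }r>0\,.
\end{equation}
If $x+3y\le5k$, take $r=3$ for $x$ and $r=27$ for $y$ to get
\begin{align*}
 \binom mx\binom my&\le\Big(\frac43\cdot\frac{28}{27}\Big)^{15k}3^{5k}\\
 &=2^m\Big(\frac{56^3}{3^{11}}\Big)^{5k}<2^m\,,
\end{align*}
as $56^3=175616<177147=3^{11}$. The third line is symmetric. If $x+y\le3k$, take $r=9$ twice and use $(10/9)^{10}<3$ to get
\[
 \binom mx\binom my\le\Big(\frac{10}9\Big)^{30k}9^{3k}<27^{3k}<2^m\,.
\]

Next we count the ways to walk a leg without rising above its line, using the rotation argument of \citet{Dvoretzky47}. Suppose the leg has $t$ steps and its line is $ax+by=c$. Take any arrangement of the steps. Let $p_j$ be the change in $ax+by$ over the first $j$ steps, so that $p_0=p_t=0$, and choose $j^*$ that maximizes $p_j$. Move the first $j^*$ steps to the end. All partial changes now have the form $p_j-p_{j^*}\le0$, so the new walk stays on or below the line. A sequence has at most $t$ rotations, and therefore at least a $1/t$ fraction of the arrangements stay on or below the line.

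The three legs have $4k$, $2k$, and $4k$ steps, so the number of paths through light points is at least
\[
 \frac1{(4k)^2\,2k}\binom{4k}{k}^2\binom{2k}{k}\,.
\]
The largest terms in the expansions of $(1+3)^{4k}$ and $(1+1)^{2k}$ are $\binom{4k}k3^{3k}$ and $\binom{2k}k$, and each expansion has at most $5k$ terms. The count is thus at least
\[
 \frac{(256/27)^{2k}\,4^k}{(5k)^6}=\frac{2^{30k}}{(5k\cdot12^k)^6}=W\,.\qedhere
\]
\end{proof}

\section{Searching over the Halves}\label{se:search}

Each half $H$ defines the subproblem
\[
 g(H):=\max\{f(L): H\text{ covers }L\}\,.
\]
For the other subsets $H$ of $M$, put $g(H):=-\infty$. No value of $g$ exceeds the optimal score. By Proposition~\ref{prop:count}, applied to an optimal order, at least $W$ of the $2^{2m}$ subsets attain that score.

\begin{proposition}\label{prop:dp}
The function $g$ has a Boolean circuit of size $O^*\big(2^m(2^{n-2m}+F)\big)$, which can be constructed classically within the same time bound.
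\end{proposition}

\begin{proof}
Sort the potential parent sets $J$ into groups according to $J\setminus M$. Given a half $H$, visit the light sets $S\subseteq N$ in order of increasing size. At each $S$ we compute the $n$ values $f(S,i)$ and one more value $d(S)$.

A set $J\subseteq S$ either belongs to the group of $S\setminus M$ or omits some node of $S\setminus M$. Hence $f(S,i)$ is the largest of
\begin{itemize}
\item the scores $s_i(J)$ of the sets $J\subseteq S$ in that one group, found by scanning the group, and
\item the values $f(S\setminus\{j\},i)$ for $j\in S\setminus M$.
\end{itemize}
The latter are already known, because $S\setminus\{j\}$ has the same position as $S$. Next put $d(\emptyset):=0$ and, for $S\neq\emptyset$,
\[
 d(S):=\max_i\big\{d(S\setminus\{i\})+f(S\setminus\{i\},i)\big\}\,,
\]
where $i$ ranges over the nodes of $S$ for which $S\setminus\{i\}$ is light. By induction, $d(S)$ is the best score of an ordering of $S$ whose prefixes are all light. Thus $d(N)=g(H)$.

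For each of the $O^*(2^m)$ choices of $S\cap M$, we visit $2^{n-2m}$ sets and scan every group once. This gives the claimed amount of work.

For a circuit, the wiring must not depend on $H$. Fix a half $H_0$ and list its light sets, position by position. The circuit checks that $|H|=m$ and computes a permutation $\sigma$ of $N$ that maps $H_0$ onto $H$ and fixes every node outside $M$. The light sets for $H$ are exactly the images $S=\sigma(S_0)$ of the listed sets $S_0$. Give each $S_0$ a subcircuit that performs the above step for $\sigma(S_0)$. It needs only $\sigma$, the group of $S_0\setminus M$, and the outputs of the subcircuits of the listed sets $S_0\setminus\{j\}$. These connections are the same for every $H$.
\end{proof}

It remains to balance the two terms $2^{n-2m}$ and $F$. Choose
\[
 k:=\big\lfloor(n-\log_2F)/30\big\rfloor\,,
\]
so that $F\le2^{n-30k}<2^{30}F$. Write $\theta:=\frac1{10}\log_2\frac83$, so that $2^{1-\theta}=384^{1/10}$.

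If $k\ge1$, apply Theorem~\ref{thm:search} to the circuit for $g$. Up to polynomial factors, $\sqrt{2^{2m}/W}$ equals $12^{3k}$ and the circuit has size $2^{n-15k}$. Their product is
\begin{align*}
 2^n(3/8)^{3k}&=384^{n/10}\big(2^{n-30k}\big)^\theta\\
 &=O\big(384^{n/10}F^\theta\big)\,.
\end{align*}
Once a maximizer $H$ is found, we run the dynamic program classically and trace back an optimal order and its parent sets.

If $k<1$, then $2^n<2^{30}F$. The same dynamic program with $M=\emptyset$, for which all sets are light, solves the instance classically in time $O^*(2^n)$. Here too, $2^n=384^{n/10}(2^n)^\theta=O(384^{n/10}F^\theta)$.

Finally, $384<1.814^{10}$, and the strict inequality absorbs the polynomial factors. Also $\theta<1/7$, because $2^{11}<3^7$. We have proved the following.

\begin{theorem}\label{thm:main}
There is a bounded-error quantum algorithm, using no QRAM, that solves every instance of BNSL in time
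\[
 O^*\big(384^{n/10}F^\theta\big)=O\big(1.814^nF^{1/7}\big)\,.
\]
\end{theorem}

Bound~(a) is immediate. If $F=O(1.453^n)$, then $F^{1/7}=O(1.055^n)$ and the running time is $O(1.914^n)$, which gives~(b). More generally, for $F=O(b^n)$ with any $b<2$, the base is $2(b/2)^\theta<2$.

\section{Computational Hardness}\label{se:hard}

We turn to classical algorithms, under the hypothesis of \citet{IP01}. From here on, $k$ denotes the clause width.

\begin{hypothesis}[SETH]
There is no $\delta<1$ such that, for every $k$, the satisfiability of $k$-CNF formulas on $n$ variables can be decided classically in time $O(2^{\delta n})$.
\end{hypothesis}

As in the reduction of \citet{HRK}, we add a few checking nodes, and each original node is placed before or after them. A checker can force a node to come earlier by taking it as a parent, but it cannot force a node to come later. We get around this by rewarding the checker for every parent it takes. In a DAG that reaches the target score, its parent set then reveals the exact values of its variables.

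\begin{proposition}\label{prop:red}
Let $\varphi$ be a CNF formula on $n$ variables whose clauses are divided into $q\ge1$ groups, each mentioning at most $w$ variables. In time $2^w$ times a polynomial, the satisfiability of $\varphi$ reduces to an instance of BNSL with $n+q$ nodes and $F\le2n+q2^w$.
\end{proposition}

\begin{proof}
Identify a truth assignment with its set of true variables. Let $Q$ be the set of groups, and let $V_j$ be the set of variables in group $j$. Take one node per variable and one per group. A variable $u$ has two potential parent sets, with the scores
\[
 s_u(\emptyset):=0\,,\qquad s_u(Q):=|\{j\in Q:u\in V_j\}|\,.
\]
The potential parent sets of a group $j$ are the assignments $J\subseteq V_j$ that satisfy all its clauses, with $s_j(J):=|J|$. We claim that some DAG scores at least $t:=\sum_j|V_j|$ if and only if $\varphi$ is satisfiable.

Let $A$ be a DAG of finite score, and let $X$ be the set of variables without parents. Every other variable is a child of all groups, and so is a parent of none. Hence $A_j\subseteq V_j\cap X$ for all $j\in Q$, and
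\[
 s(A)=\sum_{j\in Q}\big(|A_j|+|V_j\setminus X|\big)\le t\,.
\]
Equality forces $A_j=V_j\cap X$ for all $j$, in which case $X$ satisfies $\varphi$.

Conversely, suppose $X$ satisfies $\varphi$. Give the variables in $X$ no parents, each group $j$ the parents $V_j\cap X$, and the remaining variables the parents $Q$. This graph is acyclic and scores $t$.
\end{proof}

\begin{theorem}\label{thm:seth}
Assume SETH and let $0<\delta<1$. No classical algorithm solves BNSL in time $O(2^{\delta n})$ on instances with $n$ nodes and $F=2^{o(n)}$.
\end{theorem}

\begin{proof}
Given a $k$-CNF formula on $n$ variables, we group its clauses by the block method of \citet{HRK}. Split the variables into $p:=\lceil\log_2n\rceil$ blocks of size at most $\lceil n/p\rceil$, and put two clauses in the same group if they touch the same blocks. Then $q\le p^k=o(n)$ and $w\le k\lceil n/p\rceil$. Proposition~\ref{prop:red} yields an instance with $n+o(n)$ nodes and $F=2^{O(n/\log n)}$. The supposed algorithm would thus decide satisfiability in time $2^{\delta n+o(n)}$ for every $k$, contradicting SETH.
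\end{proof}

The theorem remains true for $F\le n^2$ if we also use the sparsification lemma \citep{IPZ01}. The lemma states that for all $k$ and $\varepsilon>0$ there is a constant $C$ with the following property: any $k$-CNF formula on $n$ variables can be rewritten, in time $O^*(2^{\varepsilon n})$, as a disjunction of at most $2^{\varepsilon n}$ $k$-CNF formulas on the same variables, each with at most $Cn$ clauses.

Take $\varepsilon:=(1-\delta)/3$, and divide each of these formulas into $q=\lceil\varepsilon n\rceil$ groups of at most $\lceil C/\varepsilon\rceil$ clauses. Now $w$ is constant, so $F=O(n)$, which is at most $(n+q)^2$ for large $n$. Solving all the instances would take time $O^*(2^{\varepsilon n+\delta(1+\varepsilon)n})$. Since $\varepsilon+\delta(1+\varepsilon)<1$ does not depend on $k$, this again contradicts SETH.

\section{Concluding Remarks}\label{se:end}

Both quantum speedups of \citet{HRK} follow from one count of lattice paths and one dynamic program. We chose the polygon for its easy arithmetic. Following the curved boundary of the light region, as \citet{ADKY} do, gives a smaller base at the price of a numerical analysis.

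Theorem~\ref{thm:main} also answers a question of \citet{HRK} by showing that a speedup is possible without QRAM. The circuit still has exponentially many qubits, so the result remains of theoretical interest.

Our speedup vanishes as $F$ approaches $2^n$, as it must for an algorithm that reads all the scores. We do not know whether quantum query access to the scores allows a fixed base below $2$ for every $F$.

\end{document}
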